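\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The linearity of traces up to nilpotents}
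\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponto and Shulman expressed the trace of an endomorphism of an absolute homotopy colimit as a linear combination of traces on the diagram, assuming that the weight has a ``coefficient decomposition''. We determine what happens without this assumption. For modules over any commutative ring spectrum $R$, the formula holds modulo nilpotent elements, for every small category and every absolute weight. In particular it is exact when $\pi_0R$ is reduced, although the assumption fails for some weight as soon as $R$ is not connective. When $R$ is periodic, the errors that occur are precisely the nilpotent elements of $\pi_0R$. The results extend to stable symmetric monoidal $\infty$-categories with compact unit and Schur-finite dualizable generators, and neither condition can be omitted.
\end{abstract}

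\maketitle
\tableofcontents

\section{Introduction}

How much of the trace of a map of homotopy colimits can be read off from the individual objects of the diagram? Here are three cases to keep in mind.
\begin{enumerate}
\item For an endomorphism $f$ of an arrow $X_a\to X_b$ between dualizable objects, the trace on the cofiber is $\tr(f_b)-\tr(f_a)$ \cite{May,GPS}.
\item For an endomorphism $f$ of a dualizable object with an action of a finite group $G$ of invertible order, the trace on the quotient is $\frac1{\#G}\sum_g\tr(fg)$.
\item Over the ring spectrum of spherical cochains on a circle, there is an absolute weighted colimit over a finite category, and an endomorphism that is zero at every object of the diagram, whose trace on the colimit is not zero (Example~\ref{eg:circle}). Its square, however, is zero.
\end{enumerate}

Ponto and Shulman \cite{PS} explained the first two cases by a general theorem. Let $A$ be a finite category and $\Phi$ an absolute weight on $A$ in a closed, semi-additive, symmetric monoidal derivator. If $\Phi$ \emph{has a coefficient decomposition}, then every endomorphism $f$ of a pointwise dualizable diagram $X$ satisfies the \emph{linearity formula}
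\begin{equation}\label{eq:lin}
\tr(\colim^\Phi f)=\sum_{[\alpha]}\phi_{[\alpha]}\tr(f_a\circ X_\alpha).
\end{equation}
The sum is over conjugacy classes of endomorphisms $\alpha\colon a\to a$ in $A$, and the coefficients depend only on $\Phi$. They regard the extra hypothesis as a technicality that is nearly always met. The third case shows that it cannot simply be deleted. We will show that it can be deleted at the cost of a nilpotent error, and that this is the best possible statement.

We work in a \emph{base} $\V$, meaning a presentably symmetric monoidal stable $\infty$-category. We write $\pi_*\one$ for the graded endomorphism ring of its unit. Call an object \emph{Schur-finite} if one of its tensor powers is annihilated by an integral combination of permutations in which the identity has coefficient $1$. The unit is always Schur-finite, so condition (a) below holds for modules over every commutative ring spectrum.

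\begin{thm}\label{thm:main}
Let $\V$ be a base with compact unit, $A$ any small category, and $\Phi\colon A\op\to\V$ an absolute weight. Suppose that either
\begin{itemize}
\item[(a)] $\V$ is generated by Schur-finite dualizable objects, or
\item[(b)] $\Phi$ is constant at the unit.
\end{itemize}
Then there are elements $\phi_{[\alpha]}\in\pi_0\one$, almost all zero, such that for every pointwise dualizable $X\colon A\to\V$ and every $f\colon X\to X$ the difference
\[
\tr(\colim^\Phi f)-\sum_{[\alpha]}\phi_{[\alpha]}\tr(f_a\circ X_\alpha)
\]
is nilpotent. In particular, \eqref{eq:lin} holds whenever $\pi_0\one$ is reduced.
\end{thm}

The exact formula obtained in this way does not come from a hidden coefficient decomposition, as the next result shows.

\begin{thm}\label{thm:scope}
Let $\V$ be a base with compact unit. Every absolute weight on every finite category has a coefficient decomposition if and only if $\pi_n\one=0$ for all $n<0$.
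\end{thm}

For instance, over complex $K$-theory the hypothesis of \cite{PS} fails for some weights, while the conclusion holds for all of them.

Call $\V$ \emph{periodic} if $\pi_n\one$ contains a unit for some $n>0$. In this case we can say exactly which errors occur.

\begin{thm}\label{thm:sharp}
Let $\V$ be a periodic base and $\nu$ a nilpotent endomorphism of a dualizable object. Then $\nu$ is isomorphic to $\colim^\Phi f$ for some absolute weight $\Phi$ on a finite category and some endomorphism $f$ of a pointwise dualizable diagram with $f_a=0$ for all $a$.

If moreover $\one$ is compact and $\V$ satisfies \textup{(a)}, then the set of errors in Theorem~\ref{thm:main} is exactly the nilradical of $\pi_0\one$. Thus a formula \eqref{eq:lin} exists for all absolute weights if and only if $\pi_0\one$ is reduced.
\end{thm}

We also show that Theorem~\ref{thm:main} becomes false if we omit compactness of the unit, or omit both (a) and (b). Even for ordinary, unweighted colimits over finite categories, the error can be nonzero.

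Our setting is narrower than that of \cite{PS} in one respect. We need stability, and we use $\infty$-categories in order to form the tensor square of $\V$. For a base that is not periodic, we give upper and lower bounds for the set of errors but do not determine it.

The closest earlier work, besides \cite{PS}, is as follows. Gallauer \cite{Gal} proved \eqref{eq:lin} for finite EI-categories, and Ramzi \cite{Ram} proved it for finite $\infty$-categories, both for unweighted colimits. Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} treat colimits over spaces. They express the trace as a pairing on the whole free loop space, much as the Riemann--Roch theorems of \cite{Shk,Pet,CP} use a pairing on all of Hochschild homology. Our theorem says that the positive-degree part of the pairing of \cite{PS} is nilpotent.

The proof uses two outside ideas. One is the nilpotence conjecture of May, proved by Hopkins and by Mathew, Naumann and Noel \cite{MNN}. The other is that Schur-finiteness, introduced in \cite{Del02}, forces polynomial identities among traces; Del Padrone and Mazza \cite{DM} used such identities to study nilpotence. The new step is to place the weight and the diagram in different factors of $\V\otimes\V$. Traces then acquire a grading, and we look at the leading term of a trace identity.

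Part~\ref{part:pos} contains the positive results. We review coefficient vectors in \S\ref{sec:traces}, prove Theorem~\ref{thm:main} in \S\ref{sec:main} with one lemma postponed, and give examples in \S\ref{sec:examples}. Part~\ref{part:neg} concerns the error. We prove Theorems~\ref{thm:scope} and~\ref{thm:sharp} in \S\ref{sec:periodic} and test the hypotheses in \S\ref{sec:necessity}. The postponed lemma is proved in Part~\ref{part:schur}.

\part{Linearity without coefficient decompositions}\label{part:pos}

\section{Traces and coefficient vectors}\label{sec:traces}

Every base is presented by a symmetric monoidal model category \cite{NS}. It therefore has an associated stable closed symmetric monoidal derivator \cite{GPS}, to which the results of \cite{PS} apply. A \textbf{base change} is a symmetric monoidal functor between bases that preserves colimits. We write $\Sph$ for the sphere spectrum and $\map$ for mapping spectra. Generation always means generation under shifts and colimits.

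Let $A$ be an ordinary small category. For a \textbf{weight} $\Phi\colon A\op\to\V$ and a diagram $X\colon A\to\V$, the weighted colimit $\colim^\Phi X=\Phi\odot X$ is the homotopy coend of $\Phi\otimes X$. If $U$ is a second weight, $\Phi\rhd U\in\V$ denotes the end of the internal homs. The weight $\Phi$ is \textbf{absolute} if it is right dualizable as a profunctor. Equivalently, $\Phi\rhd-$ preserves colimits and tensors with objects of $\V$.

\begin{lem}\label{lem:abs}
The absolute weights form a thick subcategory, closed under left Kan extension. It contains $Z\otimes A(-,a)$ for every dualizable $Z$. If $\one$ is compact, absolute weights are compact. If in addition $\V$ is generated by dualizable objects, every compact weight lies in the thick subcategory generated by the weights $Z\otimes A(-,a)$.
\end{lem}

\begin{proof}
The functor $\Phi\rhd U$ is exact in $\Phi$, and it turns Kan extension of $\Phi$ into restriction of $U$. Also $(Z\otimes A(-,a))\rhd U\simeq DZ\otimes U_a$. This proves the first two claims. The third follows from $\map(\Phi,U)\simeq\map(\one,\Phi\rhd U)$. Under the last hypothesis the weights $Z\otimes A(-,a)$ are compact generators.
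\end{proof}

Let $\Lambda A$ be the space defined in \cite[\S5]{PS}, a model for the cyclic nerve of $A$. Its components are the \textbf{conjugacy classes}: endomorphisms in $A$ modulo the relation $\alpha\beta\sim\beta\alpha$. Put $\sh A=\Sigma^\infty_+\Lambda A\otimes\one$. Each conjugacy class gives a map $[\alpha]\colon\one\to\sh A$.

\begin{thm}[{\cite[\S5]{PS}}]\label{thm:PS}
Let $\Phi$ be absolute and let $f$ be an endomorphism of a pointwise dualizable diagram $X$. Then $\colim^\Phi X$ is dualizable. The bicategorical traces $\phi\colon\one\to\sh A$ of $\id_\Phi$ and $\tau(f)\colon\sh A\to\one$ of $f$ satisfy
\[
\tr(\colim^\Phi f)=\tau(f)\circ\phi
\qquad\text{and}\qquad
\tau(f)\circ[\alpha]=\tr(f_a\circ X_\alpha).
\]
\end{thm}

The map $\phi$ is the \textbf{coefficient vector} of $\Phi$. A \textbf{coefficient decomposition} is an expression of $\phi$ as a finite sum $\sum\phi_{[\alpha]}[\alpha]$ with $\phi_{[\alpha]}\in\pi_0\one$. A base change preserves tensor products, left Kan extensions and coends. Hence it preserves absoluteness, $\phi$ and $\tau(f)$; see \cite[\S8]{PS2}.

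Coefficients can be defined even when there is no decomposition. Collapsing each component of $\Lambda A$ to a point gives a splitting
\[
\Sigma^\infty_+\Lambda A\simeq\bigoplus_{[\alpha]}\Sph\;\oplus\;W_A,
\]
where $\pi_nW_A=0$ for $n\le0$. Suppose that $\one$ is compact. Then the components of $\phi$ are a finitely supported family $\phi_{[\alpha]}\in\pi_0\one$ and a map $\phi'\colon\one\to W_A\otimes\one$. These $\phi_{[\alpha]}$ are the coefficients of Theorem~\ref{thm:main}. A coefficient decomposition exists precisely when $\phi'=0$. If $\tau'(f)$ denotes the restriction of $\tau(f)$ to $W_A\otimes\one$, then the \textbf{error} is
\begin{equation}\label{eq:error}
\delta(\Phi,f):=\tr(\colim^\Phi f)-\sum_{[\alpha]}\phi_{[\alpha]}\tr(f_a\circ X_\alpha)=\tau'(f)\circ\phi'.
\end{equation}

\begin{prop}\label{prop:easy}
Suppose that $\one$ is compact. If $\pi_n\one=0$ for all $n<0$, then $\phi'=0$. If $\pi_n\one=0$ for all $n>0$, then $\tau'(f)=0$. In either case \eqref{eq:lin} holds.
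\end{prop}

\begin{proof}
Let $R=\map(\one,\one)$. Then $\phi'\in\pi_0(W_A\otimes R)$ and $\tau'(f)\in[W_A,R]$. These groups vanish under the respective hypotheses.
\end{proof}

\section{Linearity up to nilpotents}\label{sec:main}

The symmetric group $\Sym_m$ acts on $Y^{\otimes m}$ in the homotopy category of $\V$.

\begin{defn}
An object $Y$ is \textbf{Schur-finite} if, for some $m$, an element $e=\sum_\sigma e_\sigma\sigma\in\Z[\Sym_m]$ with $e_1=1$ acts as zero on $Y^{\otimes m}$.
\end{defn}

This property is preserved by base change. Over $\Q$ it amounts to the vanishing of a Schur functor, which is the usual definition.

\begin{lem}\label{lem:schur}
The Schur-finite objects form a thick subcategory that is closed under tensor products and contains the invertible objects.
\end{lem}

For rational coefficients see \cite{Del02,Maz,Hys}. An integral notion of Schur-finiteness, with permanence properties of the same kind, is developed in \cite{ISF}. We claim no novelty for the lemma, but we prove it in \S\ref{sec:schur} in the form stated.

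The next lemma is the heart of the argument. Its hypothesis is a degree bound that does not grow with $r$.

\begin{lem}[The leading term lemma]\label{lem:lead}
Let $\W$ be a base, and suppose that its ring of scalars has a grading $\pi_0\one=\bigoplus_{n\in\Z}B_n$. Let $g$ be an endomorphism of a Schur-finite dualizable object $Y$. Suppose there is an $N$ such that
\[
\tr(g^r)\in\bigoplus_{n\le N}B_n\qquad\text{for all }r\ge1.
\]
Then every component of $\tr(g)$ of positive degree is nilpotent.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the ideal generated by the homogeneous nilpotent elements. It is homogeneous and consists of nilpotents. Suppose the conclusion fails. Because of the bound $N$, there is a largest $n>0$ such that some $\tr(g^r)$ has a non-nilpotent component $t$ of degree $n$. Put $h=g^r$. Modulo $\mathfrak n$, each $\tr(h^s)$ then has components only in degrees at most $n$.

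In any symmetric monoidal category, the trace of $\sigma\circ h^{\otimes m}$ is $\prod_c\tr(h^{|c|})$, where $c$ runs over the cycles of $\sigma$. Choose $e$ as in the definition of Schur-finiteness. Taking the trace of $e\circ h^{\otimes m}=0$ gives
\[
\tr(h)^m=-\sum_{\sigma\ne1}e_\sigma\prod_c\tr(h^{|c|}).
\]
A nonidentity permutation has at most $m-1$ cycles. So, modulo $\mathfrak n$, the right side lies in degrees at most $(m-1)n<mn$. The component of the left side in degree $mn$ is $t^m$. Hence $t^m\in\mathfrak n$, a contradiction.
\end{proof}

We pass from fields to the sphere by the following theorem.

\begin{thm}[{\cite[\S1]{MNN}}]\label{thm:MNN}
Let $R$ be an $E_\infty$-ring spectrum and $x\in\pi_*R$. If the Hurewicz image of $x$ in $H_*(R;k)$ is nilpotent for $k=\Q$ and for $k=\mathbb F_p$ for every prime $p$, then $x$ is nilpotent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
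We must show that the error \eqref{eq:error} is nilpotent. Let $R=\map(\one,\one)$ and let $k$ be a prime field. The base of $Hk$-modules in $\V$ has a compact unit, whose endomorphism ring is $Hk\otimes R$. It inherits (a) or (b), and base change sends the error to its Hurewicz image. By Theorem~\ref{thm:MNN}, we may therefore assume that there is a base change $\iota\colon D(k)\to\V$. We may also assume that $R\neq0$.

\emph{Case \textup{(a)}.} Let $\W=\V\otimes_{D(k)}\V$. There are base changes $i_1,i_2\colon\V\to\W$, which agree on $D(k)$, and $\mu\colon\W\to\V$ with $\mu i_1\simeq\mu i_2\simeq\id$. The category $\V$ is compactly generated. In a tensor product of compactly generated $k$-linear categories, mapping complexes between external products of compact objects are the tensor products of the mapping complexes \cite[Chapter~1]{GR}. Thus the unit of $\W$ has endomorphism ring $R\otimes_kR$. By the K\"unneth theorem, its ring of scalars is graded:
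\[
\pi_0\one_\W=\bigoplus_{n\in\Z}B_n,\qquad B_n=\pi_{-n}R\otimes_k\pi_nR.
\]
Now put the weight in the first factor and the diagram in the second:
\[
Y=\colim^{i_1\Phi}(i_2X),\qquad g=\colim^{i_1\Phi}(i_2f).
\]

The object $Y$ is dualizable by Theorem~\ref{thm:PS}. We claim that it is Schur-finite. Every dualizable object of $\V$ is compact, so it lies in the thick subcategory spanned by the generators and is Schur-finite by Lemma~\ref{lem:schur}. By Lemma~\ref{lem:abs}, $Y$ lies in the thick subcategory generated by the objects $i_1Z\otimes i_2X_a$ with $Z$ dualizable. A second application of Lemma~\ref{lem:schur} proves the claim.

Choose a splitting $Hk\otimes W_A\simeq\bigoplus_j\Sigma^{n_j}Hk$ in $D(k)$, so that all $n_j\ge1$. Then $\phi'$ has components $\phi_j\in\pi_{-n_j}R$, and only finitely many are nonzero because $\one$ is compact. Likewise $\tau'(f^r)$ has components $\tau_j(f^r)\in\pi_{n_j}R$. Theorem~\ref{thm:PS}, applied in $\W$, gives
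\begin{equation}\label{eq:ext}
\tr(g^r)=\sum_{[\alpha]}\phi_{[\alpha]}\otimes\tr(f_a^r\circ X_\alpha)
+\sum_j i_2\tau_j(f^r)\circ i_1\phi_j .
\end{equation}
The first sum lies in $B_0$, and the $j$th term of the second lies in $B_{n_j}$. Since $\phi'$ does not depend on $r$, the degrees that occur are bounded independently of $r$. By Lemma~\ref{lem:lead}, the second sum for $r=1$ is nilpotent. Its image under $\mu$ is $\tau'(f)\circ\phi'=\delta(\Phi,f)$.

\emph{Case \textup{(b)}.} Here $\Phi=\iota\underline k$, where $\underline k$ is the constant weight in $D(k)$. The right adjoint of $\iota$ is $\map(\one,-)$, which preserves colimits. So for any weight $U$ in $D(k)$ we have
\[
\map(\Phi,\iota U)\simeq\map(\underline k,R\otimes_kU).
\]
The left side preserves sums in $U$ by Lemma~\ref{lem:abs}. The unit $k\to R$ splits in $D(k)$, so $\map(\underline k,-)$ is a retract of this functor and also preserves sums. Thus $\underline k$ is compact, and hence absolute by Lemma~\ref{lem:abs}. By Proposition~\ref{prop:easy} it has a coefficient decomposition. Therefore so does $\Phi$, and the error vanishes over $k$.
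\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}
Modules over an $E_\infty$-ring spectrum $R$ are generated by the compact unit, so Theorem~\ref{thm:main} applies to all absolute weights. The ring $\pi_0R$ is reduced for $KU$, $KO$, periodic complex bordism, the Lubin--Tate theories, and $k[\beta^{\pm1}]$ with $k$ a field and $|\beta|=2$. In the category of all modules over any of these rings, \eqref{eq:lin} holds for every small category and every absolute weight. None of these rings is connective.
\end{eg}

\begin{eg}
By Lemma~\ref{lem:schur}, the theorem applies to every base with compact unit that is generated by invertible objects, such as cellular motivic spectra over a field.
\end{eg}

\begin{eg}
For a finite group $G$, genuine $G$-spectra are generated by the dualizable objects $\Sigma^\infty_+O$, where $O$ is an orbit. If $m>\#O$, every orbit in $O^m$ is fixed pointwise by some transposition of the factors. Hence $\sum_\sigma\operatorname{sgn}(\sigma)\sigma$ acts as zero on $(\Sigma^\infty_+O)^{\otimes m}$. So the theorem applies to modules over any commutative ring $G$-spectrum. For equivariant $K$-theory the scalars form the representation ring, which is reduced, and \eqref{eq:lin} is exact.
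\end{eg}

\begin{rmk}
These formulas do not extend to bicategorical traces. As in the proof of the uniqueness theorem of \cite{PS}, apply a bicategorical version of \eqref{eq:lin} to the identity of the diagram of representable profunctors. Its $\Phi$-weighted colimit is $\Phi$, and the formula reads $\phi=\sum\phi_{[\alpha]}[\alpha]$. So in that generality a coefficient decomposition is necessary. Theorems~\ref{thm:main} and~\ref{thm:scope} thus give linearity formulas that are special to symmetric monoidal traces.
\end{rmk}

\part{The size of the error}\label{part:neg}

\section{Weights on periodic complexes}\label{sec:periodic}

Fix $n\ge1$. Let $Q_n$ be the finite category with a zero object $*$ and further objects $i\in\Z/n$. Its only nonzero, nonidentity arrows are $d_i\colon i-1\to i$, and any composite of two of these is zero.

Let $P_i=Q_n(-,i)$, regarded as a presheaf of pointed sets. Let $S_i$ be the pointed presheaf with a single element other than the basepoints, located at $i$. The arrow $d_i$ spans a copy of $S_{i-1}$ in $P_i$, so there are cofiber sequences
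\[
S_{i-1}\to P_i\to S_i.
\]
We use the same letters for the suspension spectra. Then $P_i$ is the cofiber of a map between the representable weights at $*$ and at $i$. Composing $n$ connecting maps gives
\[
\xi\colon S_0\to\Sigma S_{-1}\to\dots\to\Sigma^nS_0.
\]
By the octahedral axiom, $K=\fib(\xi)$ has a finite filtration with quotients $\Sigma^jP_{-j}$ for $0\le j<n$, beginning with $P_0$.

Let $T=DS_0$ be the pointwise dual of $S_0$. This is a diagram of spectra on $Q_n$ with value $\Sph$ at $0$ and value zero elsewhere. Put $L=S_0\odot T$, and let $\mathrm{ev}\colon L\to\Sph$ be the evaluation. Since $P_i\odot T\simeq T_i$, the composite $K\odot T\to L\to\Sph$ is an equivalence. Therefore
\begin{equation}\label{eq:theta}
\theta=(\mathrm{ev},\,\xi\odot1)\colon L\to\Sph\oplus\Sigma^nL
\end{equation}
is an equivalence.

Maps $T\to\Sigma^nT$ correspond by adjunction to maps $L\to\Sigma^n\Sph$. So there is a map $\xi'\colon T\to\Sigma^nT$ with
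\begin{equation}\label{eq:transpose}
\Sigma^n\mathrm{ev}\circ(1\odot\xi')=\Sigma^n\mathrm{ev}\circ(\xi\odot1).
\end{equation}
It is zero at every object, because $\pi_{-n}\Sph=0$.

Now let $\V$ be any base, $C$ a small category, and $\Psi$ an absolute weight on $C$. Let $u\colon\Psi\to\Sigma^n\Psi$ be nilpotent, meaning that some iterate $\Psi\to\Sigma^{nN}\Psi$ is zero. Writing $\boxtimes$ for the external product, define a weight on $Q_n\times C$ by
\[
\Phi_u=\fib\bigl(\xi\boxtimes1-1\boxtimes u\colon S_0\boxtimes\Psi\to\Sigma^nS_0\boxtimes\Psi\bigr).
\]
This construction commutes with base change.

\begin{prop}\label{prop:real}
The weight $\Phi_u$ is absolute. Let $Y\colon C\to\V$ be pointwise dualizable, put $Z=\Psi\odot Y$, and let $v\in\pi_n\one$. Then $X=T\boxtimes Y$ has an endomorphism $f$ that is zero at every object, such that $\colim^{\Phi_u}f$ is isomorphic to
\[
Z\xrightarrow{\;u\odot1\;}\Sigma^nZ\xrightarrow{\;v\;}Z.
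\]
\end{prop}

\begin{proof}
Each $P_i\boxtimes\Psi$ is the cofiber of a map between left Kan extensions of $\Psi$. So $K\boxtimes\Psi$ is absolute by Lemma~\ref{lem:abs}, and $\xi\boxtimes1$ becomes invertible in the Verdier quotient by the absolute weights. It commutes up to sign with the nilpotent map $1\boxtimes u$. Hence their difference is also invertible in the quotient, which means that $\Phi_u$ is absolute.

We abbreviate $\xi\odot1$, $1\odot\xi'$ and $u\odot1$ to $\xi$, $\xi'$ and $u$, and omit suspensions of maps. There is a fiber sequence
\[
\Phi_u\odot X\xrightarrow{\;j\;}L\otimes Z\xrightarrow{\;\xi\otimes1-1\otimes u\;}\Sigma^nL\otimes Z.
\]
Let $w\colon\Sigma^nL\to L$ be the restriction of $\theta^{-1}$ in \eqref{eq:theta}. Then
\[
(\mathrm{ev}\otimes1,\;\xi\otimes1-1\otimes u)=(\theta\otimes1)\circ(1-w\otimes u).
\]
This is an equivalence, since $w\otimes u$ is nilpotent. It follows that
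\[
\rho=(\mathrm{ev}\otimes1)\circ j\colon\Phi_u\odot X\to Z
\]
is an equivalence.

The map $\xi'\boxtimes1\colon X\to\Sigma^nX$ induces a map $s\colon\Phi_u\odot X\to\Sigma^n\Phi_u\odot X$ with $js=(\xi'\otimes1)j$. Using \eqref{eq:transpose} and then the fiber sequence, we find
\[
\rho s=(\mathrm{ev}\,\xi'\otimes1)j=(\mathrm{ev}\,\xi\otimes1)j=(\mathrm{ev}\otimes u)j=u\rho.
\]
So $f=v\circ(\xi'\boxtimes1)$ has the required properties.
\end{proof}

Since $f$ is zero at every object, the right side of \eqref{eq:lin} vanishes for any choice of coefficients. Taking $C$ to be the terminal category and $\Psi=Y=\one$ gives the following lower bound on the set of errors.

\begin{cor}\label{cor:lower}
If $n>0$, $u\in\pi_{-n}\one$ is nilpotent and $v\in\pi_n\one$, then $vu$ is an error for an absolute weight on $Q_n$.\qed
\end{cor}

\begin{eg}\label{eg:circle}
Let $R=\map(\Sigma^\infty_+S^1,\Sph)$. The fundamental class $u\in\pi_{-1}R$ has square zero, and $\eta u$ is the nonzero torsion element of $\pi_0R=\Z\oplus\Z/2$. So over $R$ there is an absolute weight on the two-object category $Q_1$ that has no linearity formula.
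\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $v\in\pi_n\one$ be a unit with $n>0$, and let $\nu\colon Z\to Z$ be nilpotent. Apply Proposition~\ref{prop:real} with $C$ terminal, $\Psi=Z$, $Y=\one$ and $u=v^{-1}\nu$. This proves the first claim. The case $Z=\one$ shows that every nilpotent scalar is an error, whatever coefficients are used. Under the further hypotheses, every error is nilpotent by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope}]
One direction is Proposition~\ref{prop:easy}. For the other, let $0\ne x\in\pi_{-n}\one$ with $n>0$. Take $C=Q_1$ and $\Psi=P_0\otimes\one$. Composition with $d_0$ is a square-zero endomorphism of $\Psi$, so $u=x\cdot d_0$ is nilpotent. We claim that the absolute weight $\Phi_u$ on $Q_n\times Q_1$ has no coefficient decomposition.

Let $\Sph[\epsilon]$ be the suspension spectrum of the pointed commutative monoid $Q_1(0,0)$, with $\epsilon=d_0$. Let $\Sph\oplus\Sigma^n\Sph$ be the trivial square-zero extension, with generator $v$ in degree $n$. Let $\V'$ be the base of modules in $\V$ over the tensor product of these two $E_\infty$-rings. The diagram $Q_1(0,-)$ of $Q_1(0,0)$-modules induces a diagram $Y\colon Q_1\to\V'$. It has $Y_*=0$, while $Y_0$ is the unit, on which $d_0$ acts by $\epsilon$.

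Proposition~\ref{prop:real}, applied in $\V'$, gives a pointwise zero $f$ with
\[
\tr(\colim^{\Phi_u}f)=v\epsilon x.
\]
This is nonzero, because the unit of $\V'$ is free over $\one$ on $1,\epsilon,v,v\epsilon$. A coefficient decomposition of $\Phi_u$ would persist in $\V'$ and force this trace to vanish.
\end{proof}

\section{The necessity of the hypotheses}\label{sec:necessity}

\begin{eg}[Compactness]
Let $\V$ be the base of $K(1)$-local $KU_p$-modules. It is generated by its unit, which is not compact, and $\pi_0\one=\Z_p$. For $G=\Z/p$, homotopy orbits and homotopy fixed points agree in $\V$ \cite{HS}. So homotopy fixed points preserve colimits, and hence also tensors. Thus the constant weight on $BG$ is absolute, and both (a) and (b) hold.

The regular representation $X$ has $\chi(\colim X)=1$, while each $\tr(X_g)$ is $p$ or $0$. So \eqref{eq:lin} fails for all choices of coefficients, even modulo nilpotents. The trace formula appropriate to this situation is that of \cite{CCRY}.
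\end{eg}

\begin{eg}[Schur-finiteness]
We use an example of Deligne \cite[\S5.8]{Del07}. Consider the $\Q$-linear category spanned by oriented one-dimensional cobordisms whose components may carry dots. Impose the relations that a component with two dots is $0$, an undotted circle is $0$, and a circle with one dot is $1$. This category is rigid, and its ring of scalars is $\Q$. The dotted interval $\nu$ satisfies $\nu^2=0$ and $\tr(\nu)=1$.

Let $\V$ be its derived category of modules, with Day convolution, extended to $\Q[\beta^{\pm1}]$. Then $\V$ is periodic, has compact unit, is generated by dualizable objects, and has $\pi_0\one=\Q$. By Theorem~\ref{thm:sharp}, the error $1$ occurs. So ``Schur-finite'' cannot be removed from (a).
\end{eg}

One might still hope for an exact formula when the weight is constant and the unit is compact. This also fails.

\begin{thm}\label{thm:conical}
There are an $E_\infty$-ring $R$ and a finite category $A$ whose constant weight is absolute in $R$-modules, together with a pointwise zero endomorphism $f$ of a pointwise dualizable diagram, such that $\tr(\colim f)\ne0$.
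\end{thm}

\begin{proof}
We first find a suitable weight on $Q_5$ that takes values in finite spectra. Let $M$ be the mod $3$ Moore spectrum, with cofiber sequence
\[
\Sph\xrightarrow{3}\Sph\xrightarrow{i}M\xrightarrow{\partial}\Sigma\Sph.
\]
Let $a\colon\Sigma^4M\to M$ be the Adams map, which is a $K$-theory equivalence \cite{Ada}. Let $L_1\Sph$ be the localization of the sphere at $KU_{(3)}$. Then $a$ is invertible over $L_1\Sph$, and we put
\[
x=\partial a^{-1}i\in\pi_{-5}L_1\Sph.
\]
We have $x^2=0$, since $x$ has odd degree and $2$ is invertible.

We claim that $x\neq0$. Otherwise $a^{-1}i=iy$ for some $y\in\pi_{-4}L_1\Sph$. The map $\Sph\to L_1\Sph$ is a rational equivalence, so $y$ is torsion and maps to zero in $\pi_{-4}KU_{(3)}$. Then $i$ is zero in $\pi_0(KU_{(3)}\otimes M)$, which is false.

Let $R=L_1\Sph\otimes(\Sph\oplus\Sigma^5\Sph)$, with $v$ the square-zero generator of degree $5$. Put $\Psi=R\otimes M$ and $u=a^{-1}i\partial\colon\Psi\to\Sigma^5\Psi$. Since $x^2=0$, we have $u^3=0$. By Proposition~\ref{prop:real} and cyclicity of the trace, $X=R\otimes T$ has a pointwise zero endomorphism $f$ with
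\[
\tr(\colim^{\Phi_u}f)=\pm vx\neq0.
\]
Composing with $a$ shows that $\Phi_u\simeq R\otimes\Theta$, where
\[
\Theta=\fib\bigl(\xi\otimes a-1\otimes i\partial\colon S_0\otimes M\to\Sigma S_0\otimes M\bigr)
\]
is a weight in spectra.

Next we represent $\Theta$ by finite data. Consider the cofibration category of presheaves of finite pointed simplicial sets on $Q_5$, with monomorphisms and pointwise weak equivalences. Its localization has finite colimits \cite[\S7.5]{Cis}. So its Spanier--Whitehead category is stable \cite[\S C.1.1]{SAG}, and it has an exact functor $\Sigma^\infty$ to weights in spectra. The map $\xi\otimes1_M$ comes from this category, since it is a composite of connecting maps. So do $1\otimes a$ and $1\otimes i\partial$, by simplicial approximation. Hence
\[
\Sigma^N\Theta\simeq\Sigma^\infty H
\]
for some $N$ and some presheaf $H$ of finite pointed simplicial sets.

Let $d$ bound the dimension of $H$. Let $J$ be the poset of nonempty subsets $U\subseteq\{0,\dots,d\}$, ordered by reverse inclusion. Let $H_U$ be the presheaf of $(\#U-1)$-simplices of $H$, which is functorial in $U$ by face maps. The $d$-skeleton of a simplicial set is its homotopy colimit over $\Delta_{\le d}\op$, and $J\to\Delta_{\le d}\op$ is cofinal \cite[Lemma~1.2.4.17]{HA}. Thus $H\simeq\hocolim_{U\in J}H_U$.

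Finally, let $A$ be obtained from $Q_5\sqcup J$ by adding the arrows $A(q,U)=H_U(q)$ for $q\in Q_5$ and $U\in J$. This is a finite category. Let $H^!$ be the left Kan extension of $H$ to $A$, as a presheaf of unpointed spaces; it is empty on $J$. Let $E=\hocolim_{U\in J}A(-,U)$. This presheaf restricts to $H$ on $Q_5$ and is contractible on $J$. Checking objectwise, we see that the terminal presheaf on $A$ is the homotopy pushout of
\begin{equation}\label{eq:span}
A(-,*)\longleftarrow H^!\longrightarrow E.
\end{equation}

Apply $R\otimes\Sigma^\infty_+$ to \eqref{eq:span}. The outer terms become absolute, being finite colimits of representables. So does the middle term, by Lemma~\ref{lem:abs}, because $R\otimes\Sigma^\infty_+H$ is the sum of $\Sigma^N\Phi_u$ and the representable weight at $*$. Hence the constant weight on $A$ is absolute.

Extend $X$ and $f$ by zero on $J$, obtaining $X'$ and $f'$. The colimits of $X'$ weighted by the outer terms of \eqref{eq:span} vanish. Therefore $\colim X'\simeq\Sigma^{N+1}\colim^{\Phi_u}X$, compatibly with $f'$ and $f$. So $f'$ is pointwise zero and $\tr(\colim f')=\pm vx\ne0$.
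\end{proof}

\part{Schur-finite objects}\label{part:schur}

\section{The permanence lemma}\label{sec:schur}

It remains to prove Lemma~\ref{lem:schur}. Let $E_m(Y)$ be the image of $\Z[\Sym_m]$ in the ring $[Y^{\otimes m},Y^{\otimes m}]$, and let $\gamma_m(Y)$ be its minimal number of generators as an abelian group. This number does not increase on passing to subgroups or quotients. The counting argument in the next proof is Latyshev's \cite{Lat}, from the theory of polynomial identities.

\begin{lem}\label{lem:growth}
An object $Y$ is Schur-finite if and only if there is a constant $c$ with $\gamma_m(Y)\le c^m$ for all $m\ge1$.
\end{lem}

\begin{proof}
Suppose that $e\in\Z[\Sym_d]$ kills $Y^{\otimes d}$ and $e_1=1$. We may assume $d\ge2$. For a $d$-element subset $D\subseteq\{1,\dots,m\}$, the corresponding element $e_D\in\Z[\Sym_D]$ kills $Y^{\otimes m}$. If $\pi\in\Sym_m$ is decreasing on $D$, the relation $\pi e_D=0$ expresses $\pi$ through lexicographically smaller permutations. So $E_m(Y)$ is generated by the permutations with no decreasing subsequence of length $d$. Such a permutation is a union of $d-1$ increasing subsequences, and it is determined by the resulting colorings of its positions and of its values. Hence $\gamma_m(Y)\le(d-1)^{2m}$.

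Conversely, choose $m$ with $\gamma_m(Y)<m!$, and let $I\subseteq\Z[\Sym_m]$ be the annihilator of $Y^{\otimes m}$. Then $I$ is not contained in $p\Z[\Sym_m]$ for any prime $p$. The identity coefficients of the elements of $I$ form an ideal of $\Z$. By translation, this ideal contains all coefficients of all elements of $I$. So it contains $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
Closure under retracts is clear. If $Y$ is invertible, the automorphism group of $Y^{\otimes3}$ is abelian. A $3$-cycle is a commutator, so $1-(123)$ acts as zero.

The group $E_m(Y\otimes Y')$ is a subquotient of $E_m(Y)\otimes E_m(Y')$. Thus
\[
\gamma_m(Y\otimes Y')\le\gamma_m(Y)\gamma_m(Y').
\]
The object $(Y\oplus Y')^{\otimes m}$ is a sum of $2^m$ terms. Each matrix entry of a permutation is either zero or a tensor product of permutations of $Y^{\otimes j}$ and $Y'^{\otimes(m-j)}$. Thus
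\[
\gamma_m(Y\oplus Y')\le4^m\max_j\gamma_j(Y)\gamma_{m-j}(Y').
\]
By Lemma~\ref{lem:growth}, Schur-finite objects are closed under tensor products and finite sums. Tensoring with $\Sigma^{\pm1}\one$ gives closure under shifts.

Now let $Y'\to Y\to Y''$ be a cofiber sequence with $Y'$ and $Y''$ Schur-finite. Regard $Y$ as a filtered object with two steps. Its tensor power under Day convolution is an $\Sym_m$-equivariant filtration
\[
0=F_{-1}\to F_0\to\dots\to F_m=Y^{\otimes m},
\]
whose quotients have direct sum $(Y'\oplus Y'')^{\otimes m}$. If an element of $\Z[\Sym_m]$ kills this sum, its action on each $F_j$ factors through $F_{j-1}$. So a product of at least $m+1$ such elements kills $Y^{\otimes m}$. We need such a product with identity coefficient $1$.

Choose $e\in\Z[\Sym_d]$ with $d\ge2$ and $e_1=1$ that kills $(Y'\oplus Y'')^{\otimes d}$. Take $m=d^{d+1}$, and label the tensor factors by the points of the grid $\{1,\dots,d\}^{d+1}$. Each line $\ell$ parallel to a coordinate axis gives an element $e_\ell$ that kills $(Y'\oplus Y'')^{\otimes m}$. There are $(d+1)d^d>m$ such lines, so the product of all the $e_\ell$ kills $Y^{\otimes m}$.

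Order this product by the direction of the lines. Its terms are then products $h_1h_2\cdots h_{d+1}$, in which the permutation $h_i$ changes only the $i$th coordinate. If such a product is the identity, then $h_{d+1}$ does not change the last coordinate either, so $h_{d+1}=1$. By descending induction, every $h_i=1$. Lines in the same direction are disjoint, so the identity arises only by choosing the identity term of every $e_\ell$. Its coefficient is therefore $1$, and $Y$ is Schur-finite.
\end{proof}

\end{document}
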